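\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\rist}{rist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MF}{\mathcal{MF}}

\title[Maximal subgroups of growing GGS-groups]{Maximal subgroups of growing
GGS-groups and of their finitely generated subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Growing GGS-groups are analogues of the Grigorchuk--Gupta--Sidki groups on
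rooted trees whose degrees tend to infinity. Skipper and Thillaisundaram proved
that, when the degrees are increasing powers of an odd prime, such a group has
only maximal subgroups of finite index, provided that it is branch and satisfies
a torsion-type condition. We remove both hypotheses, allow every prime, and
extend the conclusion to all finitely generated subgroups. For the branch groups
in their family we classify the maximal subgroups up to conjugacy. Some
restriction on the degrees is necessary: if they are pairwise coprime, then a
spherically transitive growing GGS-group has a maximal subgroup of infinite
index exactly when its defining vector has non-zero sum.
\end{abstract}

\maketitle

\section{Introduction}

Groups of automorphisms of rooted trees became prominent through the infinite
finitely generated torsion groups of Grigorchuk~\cite{Gri80} and of Gupta and
Sidki~\cite{GS}, which are the prototypes of branch groups. The latter examples
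belong to the family of Grigorchuk--Gupta--Sidki (GGS-)groups. A group in this
family acts on a regular tree and has two generators. The first, $a$, rotates
the subtrees at the root. The second, $b$, fixes a ray and acts next to that ray
by powers of~$a$, with exponents prescribed by a defining vector.

The construction was carried over to trees of growing degrees by
Fink~\cite{Fink} and by Skipper and Thillaisundaram~\cite{ST}. We use a
definition that covers both. Fix a non-zero vector
$\mathbf e=(e_1,\ldots,e_r)\in\Z^r$ and integers $d_0,d_1,\ldots$, called the
\emph{degrees}, with $d_n>r$ for all $n$ and $d_n\to\infty$. Let $T$ be the
rooted tree in which a vertex of level $n$ has $d_n$ children. On a subtree
rooted at level $n$, let $a_n$ be the rooted $d_n$-cycle and put
\[
b_n=(b_{n+1},a_{n+1}^{\,e_1},\ldots,a_{n+1}^{\,e_r},1,\ldots,1),\qquad
G_n=\langle a_n,b_n\rangle .
\]
We call $G=G_0$ a \emph{growing GGS-group}. In~\cite{ST} the degrees are
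strictly increasing powers of an odd prime $p$, and $r=d_0-1$. In~\cite{Fink}
they are distinct primes, and $\mathbf e=(1)$.

Write $\MF$ for the class of groups all of whose maximal subgroups have finite
index. Pervova~\cite{Per00,Per05} showed that $\MF$ contains the torsion
Grigorchuk groups and the torsion GGS-groups of prime degree. By work of
Grigorchuk and Wilson~\cite{GW}, it contains all finitely generated subgroups of
the first Grigorchuk group. Francoeur and Thillaisundaram~\cite{FT} treated the
non-torsion GGS-groups of odd prime degree, and Garciarena and
Petschick~\cite{GP} treated many torsion multi-GGS-groups of prime-power degree.
Finitely generated branch groups outside $\MF$ were first found by
Bondarenko~\cite{Bon}; see \cite{FG,GP,Pet} for later examples. For the growing
GGS-groups of their family, with $d_0=p^m$, Skipper and Thillaisundaram
\cite[Thm.~1.1]{ST} proved that $G\in\MF$ if $G$ is branch and satisfies the
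torsion-type condition
\[
\sum_{k=1}^{p^{m-i}-1}e_{kp^i}\equiv 0\pmod{p^{i+1}}\qquad\text{for }0\le i<m .
\]
They also observed that $G$ has a normal maximal subgroup of every prime index.

Our main result needs neither hypothesis, and it applies to subgroups as well.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, and let $G$ be a growing GGS-group whose degrees are
powers of $p$. Then every finitely generated subgroup of $G$, in particular $G$
itself, has only countably many maximal subgroups, and they all have finite
index.
\end{theorem}

Here $G$ need not even be spherically transitive. We show in
Proposition~\ref{prop:branch} that a growing GGS-group is branch as soon as it
is spherically transitive, which for $p$-power degrees means that
$\mathbf e\not\equiv0\pmod p$. For the branch groups in the family of~\cite{ST}
we determine all maximal subgroups. Call $\mathbf e$ \emph{aperiodic} if, modulo
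$p$, the $d_0$-tuple $(0,e_1,\ldots,e_r,0,\ldots,0)$ is fixed by no non-trivial
cyclic shift. For $d_0=p$ this holds whenever $\mathbf e\not\equiv0\pmod p$.

\begin{theorem}\label{thm:list}
Let $G$ be a growing GGS-group whose degrees are strictly increasing powers of
an odd prime $p$, with $\mathbf e\not\equiv0\pmod p$. Every maximal subgroup of
$G$ is either one of the $p+1$ normal subgroups of index $p$, or has index a
power of a prime $q\ne p$. For each prime $q\ne p$ the following hold.
\begin{enumerate}
\item[(i)] The conjugacy classes of maximal subgroups of $q$-power index are in
bijection with the irreducible submodules $W$ of the $\F_qG$-module of locally
constant functions $\partial T\to\F_q$, and the index is $|W|$. There are
infinitely many classes, and exactly one of them consists of a normal subgroup.
\item[(ii)] If $\mathbf e$ is aperiodic, then the other classes are in bijection
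with the pairs $(n,\phi)$, where $n\ge0$ and $\phi\ne t-1$ is a monic
irreducible factor of $t^{d_n}-1$ in $\F_q[t]$. The index is
$q^{d_0\cdots d_{n-1}\deg\phi}$.
\end{enumerate}
\end{theorem}

Explicit representatives are given in~\eqref{eq:explicit}.

For other degrees the answer depends on arithmetic. Throughout the paper we put
\[
e(t)=e_1t+\cdots+e_rt^r\qquad\text{and}\qquad s=e(1)=e_1+\cdots+e_r .
\]
Call a prime $q$ \emph{persistent} if it has a power $Q$ such that $Q$ divides
all but finitely many $d_n$ and $e(t)\ne s$ in $\F_q[t]/(t^Q-1)$.

\begin{theorem}\label{thm:dichotomy}
Let $G$ be a spherically transitive growing GGS-group. Suppose that
\begin{equation}\label{eq:star}
\text{every prime that divides $s$ and infinitely many $d_n$ is persistent.}
\end{equation}
Then $G\in\MF$ if and only if $s=0$ or some prime is persistent. If
$G\notin\MF$, then every maximal subgroup of infinite index is locally virtually
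abelian.
\end{theorem}

For example, condition~\eqref{eq:star} is vacuous when the degrees are pairwise
coprime, and then $G\in\MF$ if and only if $s=0$. So a zero-sum condition, which
is superfluous for $p$-power degrees, is decisive here. In particular, Fink's
groups have maximal subgroups of infinite index. For $\mathbf e=(1)$ and
arbitrary degrees, the theorem says that $G\in\MF$ if and only if some prime
divides all but finitely many $d_n$. We do not determine when $G\in\MF$
if~\eqref{eq:star} fails.

Following Pervova, the papers cited above prove membership of $\MF$ by finding a
vertex at which a given dense subgroup projects onto the whole group;
in~\cite{ST} one first obtains a power of $b$, and then $a$. We keep this
outline. The difference is that we measure the complexity of a finitely
generated subgroup as a whole, by means of labelled graphs in the style of
Stallings~\cite{Sta}. This gives the following result, on which the other three
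rest. It is in the spirit of the description in~\cite{GW} of the finitely
generated subgroups of the first Grigorchuk group.

\begin{theorem}\label{thm:structure}
Let $H$ be a finitely generated subgroup of any growing GGS-group. For all large
$n$ and all vertices $v$ of level $n$, the group induced on the subtree at $v$
by the stabiliser of $v$ in $H$ is either cyclic, or conjugate in $G_n$ to
$\langle a_n^{\,i},b_n^{\,k}\rangle$ for some $i,k\in\Z$.
\end{theorem}

\medskip

\noindent\emph{Organisation.} Section~\ref{sec:prelim} fixes terminology, and
Section~\ref{sec:first} establishes the basic properties of the groups.
Theorem~\ref{thm:structure} is proved in Section~\ref{sec:proj}, and the three
theorems on maximal subgroups in Section~\ref{sec:max}.

\medskip

\noindent\emph{Notation.} Groups act on the right, and we write $g^h=h^{-1}gh$
and $[g,h]=g^{-1}g^h$. The subscripts of $a_n$ and $b_n$ are omitted when the
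level is clear.

\section{Preliminaries}\label{sec:prelim}

For background on this section we refer to~\cite{Gri00}.

\subsection{Rooted trees and their automorphisms}
Put $X_n=\Z/d_n\Z$. The vertices of the tree $T_n$ are the words
$x_nx_{n+1}\cdots x_{n+j-1}$ with $j\ge0$ and $x_i\in X_i$; the words of length
$j$ form the $j$th \emph{layer}. We write $T=T_0$, and we denote its $n$th layer
by $V_n$ and its boundary by $\partial T$. The word consisting of $j$ zeros is
written $0^j$.

The \emph{section} $g|_v$ of an automorphism $g$ at a vertex $v$ is defined by
$(vw)^g=v^gw^{g|_v}$, so that $(gh)|_v=g|_v\,h|_{v^g}$. If $v$ lies in a cycle
of $g$ of length $m$, then we call $g^m|_v$ the \emph{return} of $g$ at $v$. It
is the product of the sections of $g$ along the cycle.

\subsection{Stabilisers and projections}
For a group $H$ of automorphisms of one of these trees, $\st_H(v)$ denotes the
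stabiliser of $v$, and $\St_H(j)$ the pointwise stabiliser of the $j$th layer.
The \emph{projection} of $H$ at $v$ is
\[
H[v]=\{h|_v\mid h\in\st_H(v)\}.
\]
We have $H[vw]=H[v][w]$ and $H^g[v^g]=H[v]^{g|_v}$. Projections of finitely
generated groups are finitely generated.

The \emph{rigid stabiliser} $\rist_H(v)$ consists of the elements of $H$ that
move only vertices below $v$, and $\Rist_H(j)$ is the product of these groups
over the $j$th layer. The group $H$ is \emph{spherically transitive} if it is
transitive on each layer, and \emph{branch} if in addition every $\Rist_H(j)$
has finite index. If $g$ moves $v$ and $h,k\in\rist_H(v)$, then
$[[h,g],k]=[h^{-1},k]$. This gives the well-known fact, cf.\
\cite[Thm.~4]{Gri00}, that
\begin{equation}\label{eq:double}
\rist_H(v)'\le N\quad\text{whenever $N\trianglelefteq H$ does not fix $v$.}
\end{equation}

\section{First properties of the growing GGS-groups}\label{sec:first}

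In the above notation, $(xw)^{a_n}=(x+1)w$, while $b_n$ fixes the first layer
and has sections
\[
b_n|_0=b_{n+1},\qquad b_n|_x=a_{n+1}^{\,e_x}\quad(0\ne x\in X_n).
\]
Here and below $e_x=0$ for $x\in X_n\setminus\{1,\ldots,r\}$. The results of
this section extend results of \cite{Fink} and \cite[Sec.~3]{ST}, by similar
arguments.

\subsection{Length and abelianisation}
An element $g\in G_n$ given by a word in $a,b$ with $\ell$ letters $b^{\pm1}$
can be written as
\begin{equation}\label{eq:form}
g=(b^{\varepsilon_1})^{a^{x_1}}\cdots(b^{\varepsilon_\ell})^{a^{x_\ell}}a^y,
\qquad\text{and then}\qquad
g|_x=(b|_{x-x_1})^{\varepsilon_1}\cdots(b|_{x-x_\ell})^{\varepsilon_\ell},
\end{equation}
where $\varepsilon_j=\pm1$ and $x,x_j,y\in X_n$. The $j$th factor contributes a
letter $b^{\pm1}$ only to the section at $x_j$. Let the \emph{length}
$\lambda(g)$ be the least possible $\ell$. Then
\begin{equation}\label{eq:length}
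\sum_{x\in X_n}\lambda(g|_x)\le\lambda(g)\qquad\text{and}\qquad
|\{x\in X_n\mid g|_x\ne1\}|\le(r+1)\lambda(g).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $n\ge0$.
\begin{enumerate}
\item[(i)] The element $b_n$ has infinite order.
\item[(ii)] For $g\in G_n$, all sections of $g$ on sufficiently deep layers are
powers of $a$ or of $b$.
\item[(iii)] The exponent sums of $a$ and $b$ define homomorphisms
$\alpha\colon G_n\to X_n$ and $\beta\colon G_n\to\Z$, which together induce an
isomorphism $G_n/G_n'\cong X_n\times\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $m>n$ the elements $a_m^{\,ke_i}$ are sections of $b_n^{\,k}$. Since
$d_m\to\infty$, this gives (i).

For (ii) and (iii) we use induction on the number $\ell$ in~\eqref{eq:form}, for
all $n$ at once. If the $x_j$ are all equal, then $g=(b^k)^{a^x}a^y$ with
$k=\sum\varepsilon_j$. In this case (ii) is clear, and $g=1$ forces $k=0$ by
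(i). Otherwise each of the words for the sections $g|_x$ has fewer than $\ell$
letters $b^{\pm1}$, and their exponent sums in $b$ add up to
$\sum\varepsilon_j$. By induction, (ii) holds and $g=1$ forces
$\sum\varepsilon_j=0$. So $\beta$ is well defined. The map $\alpha$ is the
action on the first layer, and (iii) follows.
\end{proof}

Note that the orbit of $0\in X_n$ under a subgroup $H\le G_n$ is $\alpha(H)$.
For $g\in G_n$ put $f_g=\sum_{x}\beta(g|_x)t^x\in\Z[t]/(t^{d_n}-1)$. In the
notation of~\eqref{eq:form} we have $f_g=\sum_j\varepsilon_jt^{x_j}$, and hence
\begin{equation}\label{eq:poly}
f_g(1)=\beta(g)\qquad\text{and}\qquad
\sum_{x\in X_n}\alpha(g|_x)t^x\equiv e(t)f_g\pmod{d_{n+1}}.
\end{equation}

\subsection{Branching properties}
Let $\delta=\gcd(e_1,\ldots,e_r)$. Then
$G_n[x]=\langle a_{n+1}^{\,\delta},b_{n+1}\rangle$ for $x\in X_n$. Therefore $G$
is spherically transitive if and only if $\gcd(\delta,d_n)=1$ for all $n\ge1$,
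and in that case $G[v]=G_n$ for all $v\in V_n$.

For $m\ge n$, let $R_{n,m}$ be the group of automorphisms of $T_n$ that fix the
layer $m-n$ pointwise and have all their sections on that layer in $G_m'$. Put
$R_m=R_{0,m}$.

\begin{proposition}\label{prop:branch}
Let $G$ be a spherically transitive growing GGS-group.
\begin{enumerate}
\item[(i)] If $d_n>2r$, then $R_{n,n+1}\le\gamma_3(G_n)$, and $G_n'[x]=G_{n+1}$
for all $x\in X_n$.
\item[(ii)] Every non-trivial normal subgroup of $G$ contains $R_m$ for all
large $m$.
\item[(iii)] The group $G$ is branch.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $1\le i\le r$ we have $b|_{-i}=1$. Hence
$[b,b^{a^i}]\in\gamma_3(G_n)$ has section $[a^{e_i},b]$ at $i$ and trivial
sections elsewhere on the first layer. These commutators normally generate
$G_{n+1}'$, so the first claim follows by conjugation. For the second, the
element $b^{a^{x-z}}(b^{-1})^{a^{x+1}}\in G_n'$ has section $b|_z$ at $x$, for
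any $z\in X_n$.

(ii) Choose $n_0$ such that $d_n>2r$ for all $n\ge n_0$. For such $n$, part (i)
gives $G_n'\ge R_{n,n+1}\ge R_{n,n+2}\ge\cdots$. It also shows that
$[G_n',R_{n,n+1}]$ contains a copy of $\gamma_3(G_{n+1})$ at each vertex of the
first layer, so that $G_n''\ge R_{n,n+2}$. By~\eqref{eq:double}, a non-trivial
normal subgroup of $G_n$ contains, for some $j$, the copies of $G_{n+j}''$ at
all vertices of layer $j$. It therefore contains $R_{n,m}$ for all large $m$.

Now let $1\ne N\trianglelefteq G$. We have
\begin{equation}\label{eq:power}
b^{d_1\cdots d_n}\in\rist_G(0^n),\quad\text{with section
$b_n^{\,d_1\cdots d_n}$ at $0^n$.}
\end{equation}
So all rigid vertex stabilisers of $G$ are non-trivial. They are then
non-abelian, since an element that moves $w$ does not centralise $\rist_G(w)$.
By~\eqref{eq:double} there are $n\ge n_0$ and $v\in V_n$ with
$N\cap\rist_G(v)\ne1$. The projection of this group at $v$ is normal in $G_n$,
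so it contains $R_{n,m}$ for all large $m$. By conjugation, $R_m\le N$.

(iii) For large $n$, the projection of $\rist_G(0^n)$ at $0^n$ contains $G_n'$
and a non-trivial power of $b_n$, so it has finite index in $G_n$. Thus
$\Rist_G(n)$ has finite index for all large $n$, and hence for all $n$.
\end{proof}

\section{Projections of finitely generated subgroups}\label{sec:proj}

In this section we prove Theorem~\ref{thm:structure}; no transitivity is
assumed. Call a subgroup of $G_n$ \emph{standard} if it is cyclic or conjugate
in $G_n$ to some $\langle a^i,b^k\rangle$. Since
\begin{equation}\label{eq:standard}
\langle a^i,b^k\rangle[x]=\langle\, b^k|_z\mid z\in x+iX_n\,\rangle
\qquad\text{for }x\in X_n,
\end{equation}
projections of standard subgroups are standard.

\subsection{Diagrams and stable subgroups}
A \emph{diagram} over $G_n$ is a finite directed graph $\Delta$ in which some
edges, the \emph{$b$-edges}, are labelled $b_n$, and the others are labelled by
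possibly trivial powers of $a_n$. A path may traverse an edge backwards, and
then reads the inverse label. The labels of the closed paths at a vertex $u$
form a subgroup $\pi(\Delta,u)$ of $G_n$. A connected diagram \emph{represents}
each conjugate of this subgroup in $G_n$. The groups $\pi(\Delta,u)$ do not
change if we identify two vertices that are joined by a path with label
$1\in G_n$, or if we delete one of two edges with the same origin, terminus and
label.

The \emph{lift} $\Delta^+$ is the following diagram over $G_{n+1}$. Its vertices
are the pairs $(u,x)$, with $u$ a vertex of $\Delta$ and $x\in X_n$. An edge
$u\to u'$ with label $g$ gives, for each $x$, an edge $(u,x)\to(u',x^g)$ with
label $g|_x$. The same rule then holds for paths, so
\[
\pi(\Delta^+,(u,x))=\pi(\Delta,u)[x].
\]
If $\Delta$ is connected, then the components of $\Delta^+$ correspond to the
orbits of $\pi(\Delta,u)$ on $X_n$. The $b$-edges of $\Delta^+$ are the lifts
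with $x=0$ of the $b$-edges of $\Delta$. In particular, the two diagrams have
equally many $b$-edges.

For a finitely generated subgroup $H\le G_n$, let $\mu(H)$ be the least number
of $b$-edges in a diagram representing $H$, and call such a diagram
\emph{optimal} if it attains this number. If $\mu(H)=0$, then $H$ is finite and
cyclic. Lifting an optimal diagram shows that
\begin{equation}\label{eq:mu}
\sum_x\mu(H[x])\le\mu(H),
\end{equation}
where $x$ runs through representatives of the $H$-orbits on $X_n$.

\begin{definition}
A finitely generated subgroup $H\le G_n$ is \emph{stable} if $\mu(H)>0$ and
every layer of $T_n$ contains a vertex $v$ with $\mu(H[v])=\mu(H)$. For such a
vertex $v$ in layer $j$, the conjugates of $H[v]$ in $G_{n+j}$ are the
\emph{descendants} of $H$ in $G_{n+j}$.
\end{definition}

By~\eqref{eq:mu}, these vertices form a single orbit on each layer, and the
projections at all other vertices are finite and cyclic. Descendants of $H$ are
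stable, and their descendants are descendants of $H$. In particular, every
infinite projection of a descendant is a descendant.

\begin{lemma}\label{lem:support}
Let $K\le G_n$ be stable, with no cyclic descendant. Then there is
$i\in\alpha(K)$ with $e_i\ne0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be an optimal diagram for $K$. One component $C$ of $\Delta^+$
represents a descendant of $K$, and so contains all $b$-edges of $\Delta^+$. If
$u$ is the origin of a $b$-edge of $\Delta$, then $(u,0)\in C$, and therefore
$(u,x)\in C$ only for $x\in\alpha(K)$. If $e_x=0$ for all such $x$, then every
label in $C$ is $b$ or $1$, and $C$ represents a cyclic group.
\end{proof}

\subsection{Obtaining a power of $b$}

\begin{proposition}\label{prop:b}
Let $H\le G_n$ be stable, with no cyclic descendant. Then some descendant of $H$
contains $b^k$ for some $k\ne0$.
\end{proposition}

\begin{proof}
Write $\mu=\mu(H)$ and let $m>n$. The descendants in $G_m$ are represented by a
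component of the lift of an optimal diagram for a descendant in $G_{m-1}$. In
this component, collapse the edges with trivial label, and replace each
remaining edge with label $a^{e_i}$ by a path of $|e_i|$ edges labelled $a$.
Then fold as in~\cite{Sta}: repeatedly identify two equally labelled edges with
a common origin or a common terminus. We obtain a diagram $\Theta_m$ which
represents the same groups and has only the labels $a$ and $b$. It has at most
$\mu$ edges labelled $b$, and at most $\mu\sum|e_i|$ edges labelled $a$. Hence
only finitely many labelled graphs $\Theta$ occur among the $\Theta_m$.

Fix such a graph $\Theta$. Let $\widetilde\Theta$ be its covering with vertices
$(u,h)$, for $h\in\Z$, in which the edges labelled $a$ raise the \emph{height}
$h$ by one and the edges labelled $b$ preserve it. The fundamental group of
$\Theta$ maps onto a descendant, so it is not cyclic, and the exponent sum of
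$a$ is not injective on it. Therefore $\widetilde\Theta$ contains an embedded
cycle $\gamma$. As $\Theta$ is folded, the height would change monotonically
along an embedded cycle with only the label $a$, which is impossible. So
$\gamma$ has an edge labelled $b$. We translate $\gamma$ so that the greatest
height of such an edge is $0$.

Choose one such cycle for each $\Theta$, and let $L$ bound the absolute values
of all heights on these cycles. Take $m>n$ with $d_m>2L+r$. Reducing heights
modulo $d_m$ embeds the cycle chosen for $\Theta_m$ into the lift $\Theta_m^+$.
Since $b_m|_h=1$ for $-L\le h\le-1$, we obtain an embedded cycle in $\Theta_m^+$
that contains a $b$-edge and has only the labels $b$ and $1$.

Suppose that this cycle traverses $b$-edges in both directions. Then there are
two distinct $b$-edges whose termini are joined by a path with label $1$, and
the same then holds for their origins. We may identify the termini, identify the
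origins, and delete one of the two edges. The resulting diagram has fewer than
$\mu$ $b$-edges, although one of its components still represents a descendant of
$H$. This contradicts stability.

Hence the cycle has label $b^k$ with $k\ne0$. So $b^k$ lies in a projection of a
descendant. This projection is infinite, and is therefore itself a descendant.
\end{proof}

\subsection{Obtaining a power of $a$}

The projections of a subgroup with many rooted elements are easy to compute.

\begin{lemma}\label{lem:sections}
Let $K=\langle S\rangle\le G_n$, and suppose that every element of $S$ has fewer
than $|K\cap\langle a\rangle|$ non-trivial sections on the first layer. Then
$h|_x\in K[0]$ for all $h\in K$ and $x\in\alpha(K)$, and
\[
K[0]=\langle\, g|_x\mid g\in S,\ x\in\alpha(K)\,\rangle .
\]
\end{lemma}

\begin{proof}
For $x,y\in X_n$ write $x\sim y$ if some $h\in K$ satisfies $x^h=y$ and
$h|_x=1$. This is an equivalence relation. Given $g\in S$ and $x\in X_n$, choose
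$a^z\in K$ with $g|_{x+z}=1$. The element $a^zga^{-z}$ shows that $x\sim x^g$.
So the equivalence classes are the $K$-orbits. For each $x\in\alpha(K)$ we can
thus choose $\tau_x\in K$ with $0^{\tau_x}=x$ and $\tau_x|_0=1$, taking
$\tau_0=1$. For $h\in K$, the element $\tau_xh\tau_{x^h}^{-1}$ fixes $0$ and has
section $h|_x$ there. By Schreier's lemma, those with $h\in S$ generate
$\st_K(0)$.
\end{proof}

\begin{proposition}\label{prop:a}
Every stable subgroup has a standard descendant.
\end{proposition}

\begin{proof}
Let $H$ be stable. We may assume that no descendant is cyclic. By
Proposition~\ref{prop:b}, after replacing $H$ by a descendant we may also assume
that $b^k\in H$ with $k\ne0$. Say that a descendant $K\le G_m$ has \emph{type}
$(\ell,\kappa)$ if
\begin{itemize}
\item $K$ is generated by finitely many elements of length at most $\ell$;
\item $a^{ke_i}\in K$ for some $i$ with $e_i\ne0$;
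\item $(b^k)^c\in K$ for some $c\in G_m$ with $\lambda(c)\le\kappa$.
\end{itemize}
Fix a connected diagram $\Delta$ with $\pi(\Delta,u)=H$, and let $\nu$ be its
number of $b$-edges.

\smallskip

\underline{Step 1:} There are descendants of type $(2\nu,\nu)$ on every layer
$j\ge1$.

All the groups $H[0^j]$ contain $b^k$, so they are descendants. By
Lemma~\ref{lem:support} applied to $H[0^{j-1}]$, there is $i$ with $e_i\ne0$
such that $w=0^{j-1}i$ lies in the $H$-orbit of $0^j$. The descendant $H[w]$
contains $b^k|_w=a^{ke_i}$. The $j$-fold lift of $\Delta$ has $\nu$ $b$-edges,
so the label $c$ of an embedded path from $(u,0^j)$ to $(u,w)$ has length at
most $\nu$. Moreover $(b^k)^c\in H[0^j]^c=H[w]$. Finally, a spanning tree of the
component of $(u,w)$ gives generators of $H[w]$ of length at most $2\nu$.

\smallskip

Put $\ell_0=2\nu+2\nu^2$. From now on we only consider descendants in groups
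$G_m$ with $m$ so large that $d_m>2r$ and that every $a_m^{\,ke_i}$ with
$e_i\ne0$ has order greater than $(r+1)\ell_0$. By~\eqref{eq:length},
Lemma~\ref{lem:sections} then applies to each descendant of type
$(\ell,\kappa)$ with $\ell\le\ell_0$.

\smallskip

\underline{Step 2:} If $K$ has type $(\ell,\kappa)$, where $\ell\le\ell_0$ and
$1\le\kappa\le\nu$, then some conjugate of $K[0]$ is a descendant of type
$(\ell+2\nu,\kappa-1)$.

Conjugating $K$ by a power of $a$, we may assume that $\alpha(c)=0$. By
Lemma~\ref{lem:support} we can choose $i\in\alpha(K)$ with $e_i\ne0$. By
Lemma~\ref{lem:sections}, the group $K[0]$ is generated by elements of length at
most $\ell$, and it contains the sections $(b^k)^{c|_0}$ and
$(a^{ke_i})^{c|_i}$ of $(b^k)^c$. Its conjugate by $(c|_i)^{-1}$ is therefore a
descendant which is generated by elements of length at most $\ell+2\nu$, and
which contains $a^{ke_i}$ and $(b^k)^{c^*}$, where $c^*=c|_0(c|_i)^{-1}$.

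Write $c$ as in~\eqref{eq:form}, with $\lambda(c)$ factors. If some $x_j$ lies
outside $\{0,i\}$, then $\lambda(c^*)\le\kappa-1$. Otherwise $c|_0$ is a power
of $b$, because $b|_{-i}=1$. Then $c|_0$ commutes with $b^k$, and we may replace
$c^*$ by $(c|_i)^{-1}$. This element has length at most $\kappa-1$ unless all
$x_j$ equal $i$. In that last case $c|_i$ is also a power of $b$, and we may
replace $c^*$ by $1$.

\smallskip

\underline{Step 3:} Conclusion.

Step~1 and $\nu$ applications of Step~2 give a descendant $K$ of type
$(\ell_0,0)$. After conjugation by a power of $a$, it contains $b^k$. Let $S$ be
a finite generating set of $K$ whose elements have length at most $\ell_0$. By
Lemmas~\ref{lem:support} and~\ref{lem:sections}, the group $K[0]$ again contains
$b^k$, has type $(\ell_0,0)$, and is generated by sections of elements of $S$.
By induction, $K[0^j]$ is generated by sections of elements of $S$ on layer $j$.
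For large $j$ these are powers of $a$ or of $b$, by Lemma~\ref{lem:basic}(ii).
Thus the descendant $K[0^j]$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By~\eqref{eq:mu}, the sum of the numbers $\mu(H[v])$ over representatives $v$ of
the $H$-orbits on $V_n$ is non-increasing in $n$, so it is eventually constant.
From then on the number of non-zero summands is non-decreasing and bounded, so
it too is eventually constant. Hence there is $N$ such that every $H[v]$ with
$v\in V_N$ is cyclic or stable. By Proposition~\ref{prop:a}, each stable group
has a layer on which all its projections are standard. The result follows
because projections of standard subgroups are standard.
\end{proof}

\section{Maximal subgroups}\label{sec:max}

\subsection{Dense subgroups}
A subgroup $D$ of a group $H$ is \emph{dense} if it is dense in the profinite
topology, that is, if it lies in no proper subgroup of finite index. A maximal
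subgroup of infinite index is dense. Conversely, if $H$ is finitely generated,
then a proper dense subgroup lies in a maximal subgroup, which has infinite
index. So a finitely generated group is in $\MF$ if and only if it has no proper
dense subgroup. This is the case for finitely generated abelian groups.

Density passes to homomorphic images. If $D$ is dense and $U\le H$ has finite
index, then $UD=H$ and $D\cap U$ is dense in $U$. In particular, for
$H\le\Aut T$, the groups $D$ and $H$ have the same orbits on vertices, and
$D[v]$ is dense in $H[v]$.

Lemma~\ref{lem:glue} below is a variant of a theorem of Francoeur
\cite[Thm.~3.2]{Fra} for groups that need not be weakly branch. The use of
subdirect products for this purpose goes back to~\cite{GW}.

\begin{lemma}\label{lem:closed}
Let $U$ be a subgroup of finite index in a finitely generated branch group, and
let $B\trianglelefteq U$. Then $U/B$ is residually finite.
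\end{lemma}

\begin{proof}
The number of $U$-orbits on a layer is at most the index of $U$. Choose a layer
on which it is greatest. For each orbit $O$ on that layer, $U$ is transitive on
the vertices below $O$ in any given layer. Let $Y$ be the set of vertices on or
below those orbits $O$ for which $B$ moves a vertex on or below $O$. Let $Z$ be
the set of vertices on or below the other orbits. Denote by $N_Y$ and $N_Z$ the
kernels of the actions of $U$ on $Y$ and $Z$. Then $B\le N_Z$ and
$N_Y\cap N_Z=1$, whence $B=N_Z\cap BN_Y$.

The group $U/N_Z$ is residually finite, as it acts faithfully with finite
orbits. For large $n$, no vertex of $Y$ in layer $n$ is fixed by $B$.
So~\eqref{eq:double} gives $\Rist_U(n)'\le BN_Y$. Since $\Rist_U(n)$ has finite
index in $U$, the group $U/BN_Y$ is finitely generated and virtually abelian,
hence also residually finite. The claim follows.
\end{proof}

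\begin{lemma}\label{lem:glue}
Let $D$ be a dense subgroup of a group $H\le\Aut T$, and let $n\ge0$. Suppose
that, for every $v\in V_n$, we have $D[v]=H[v]$ and this group is cyclic or
isomorphic to a finitely generated branch group. Then $D=H$.
\end{lemma}

\begin{proof}
Put $S=\St_H(n)$ and $E=D\cap S$. It is enough to prove that $E=S$. For
$v\in V_n$, the group $E[v]$ has finite index in $D[v]=H[v]$ and is dense in
$S[v]$. Hence $E[v]=S[v]$.

List the vertices of $V_n$ as $v_1,v_2,\ldots$, and let $E_j\le S_j$ be the
images of $E$ and $S$ in $S[v_1]\times\cdots\times S[v_j]$. We show by induction
that $E_j=S_j$; the case $j=1$ has just been done. Let $B\le A$ be the kernels
of $E_j\to E_{j-1}$ and $S_j\to S_{j-1}$. Both may be regarded as normal
subgroups of $S[v_j]$, and the inductive hypothesis gives $S_j=E_jA$. Suppose
that $B\ne A$. The group $S[v_j]/B$ is residually finite, trivially or by
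Lemma~\ref{lem:closed}. So $S[v_j]$ has a normal subgroup $N$ of finite index
that contains $B$ but not $A$. Then $A\cap N$ is normal in $S_j$, and the
subgroup $E_j(A\cap N)$ meets $A$ in $A\cap N$. It is therefore a proper
subgroup of finite index in $S_j$, which contradicts the density of $E_j$.
\end{proof}

\subsection{Excluding maximal subgroups of infinite index}
In this subsection and the next, $G$ is a spherically transitive growing
GGS-group. If a prime $q$ divides $d_n$ for some $n\ge1$, then $e(t)-s$ is
non-zero modulo $q$, and it has degree at most $r$. Consequently,
\begin{equation}\label{eq:persistent}
\text{if some power $Q>r$ of $q$ divides almost all $d_n$, then $q$ is
persistent.}
\end{equation}
Say that $H\le G_n$ has \emph{rank two at} a prime $q\mid d_n$ if
$(\alpha,\beta)$, reduced modulo $q$, maps $H$ onto $\F_q^2$.

\begin{lemma}\label{lem:transfer}
Let $H\le G_n$ with $\beta(H)=\Z$.
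\begin{enumerate}
\item[(i)] If $H$ is transitive on layer $j\ge1$, then each projection of $H$ on
that layer contains an element $g$ with $\alpha(g)=s$ and $\beta(g)=1$.
\item[(ii)] Let $Q$ be a power of a prime $q$ which divides $d_n$ and $d_{n+1}$,
with $e(t)\ne s$ in $\F_q[t]/(t^Q-1)$. If $H$ is transitive on $X_n$ and has
rank two at $q$, then $H[0]$ has rank two at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The projections on layer $j$ are conjugate, so they have a common image
under $(\alpha,\beta)$. Take $y\in H$ with $\beta(y)=1$, and one return of $y$
for each of its cycles on layer $j$. The sum of the images of these returns is
the sum of the images of all sections of $y$ on layer $j$. By~\eqref{eq:poly}
this sum is $(s,1)$.

(ii) The image of $H$ in $X_n\times\F_q$ is not cyclic, so there is $h\in H$
with $\alpha(h)=0$ and $q\nmid\beta(h)$. Suppose that $H[0]$ does not have rank
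two at $q$. By (i), we then have $\alpha\equiv s\beta\pmod q$ on every $H[x]$,
and in particular on each $h|_x$. By~\eqref{eq:poly} it follows that
$(e(t)-s)f_h=0$ in $\F_q[t]/(t^Q-1)$. This ring is local with maximal ideal
$(t-1)$, and $f_h(1)=\beta(h)$ is non-zero in $\F_q$. So $f_h$ is a unit and
$e(t)=s$ in this ring, a contradiction.
\end{proof}

\begin{lemma}\label{lem:alternative}
Let $D$ be a proper dense subgroup of $G$, and let $H\le D$ be finitely
generated and spherically transitive, with $\beta(H)=\Z$. Then $H[v]$ is cyclic
for all vertices $v$ of large level. In particular, $H$ is virtually abelian.
\end{lemma}

\begin{proof}
For $v\in V_n$ we have $\alpha(H[v])=X_n$ by transitivity, and $\beta(H[v])=\Z$
by Lemma~\ref{lem:transfer}(i). If $n$ is large and $H[v]$ is not cyclic, then
Theorem~\ref{thm:structure} gives $H[v]=G_n$. By transitivity this then holds
for all $v\in V_n$, and Lemma~\ref{lem:glue} gives the contradiction $D=G$.
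Finally, if all projections on $V_n$ are cyclic, then $\St_H(n)$ is abelian.
\end{proof}

\begin{proposition}\label{prop:positive}
Assume~\eqref{eq:star}. If $s=0$ or some prime is persistent, then $G\in\MF$.
\end{proposition}

\begin{proof}
Let $D$ be a dense subgroup of $G$, and choose $y\in D$ with $\beta(y)=1$. We
claim that there is a bounded sequence of non-zero integers $c_n$, with $c_n=s$
if $s\ne0$, such that for all large $n$,
\begin{equation}\label{eq:cn}
c_n\in\alpha(H[0^n])\quad\text{whenever $y\in H\le G$ and $H$ is transitive on
$V_n$.}
\end{equation}
For $s\ne0$ this is Lemma~\ref{lem:transfer}(i). For $s=0$, put $y_0=y$ and
use~\eqref{eq:poly} to choose successively a return $y_{n+1}$ of $y_n$ on the
first layer with $\beta(y_{n+1})\ne0$. Each $y_n$ lies in a projection of
$\langle y\rangle$ on $V_n$. By \eqref{eq:form} and~\eqref{eq:length}, the
lengths $\lambda(y_n)$ are non-increasing, and $\alpha(y_{n+1})$ is represented
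by an integer of absolute value at most $\lambda(y)\sum|e_i|$. If
$\alpha(y_n)\ne0$ for all large $n$, then these integers serve as the $c_n$.
Otherwise there is $m$ with $\alpha(y_m)=0$ and
$\lambda(y_{m+1})=\lambda(y_m)$. Then $y_{m+1}$ is a section of $y_m$, so all
the $x_j$ in a shortest expression~\eqref{eq:form} for $y_m$ agree. Thus
$y_m=(b^k)^{a^x}$ with $k\ne0$. Fix $i$ with $e_i\ne0$. For every $n>m$ the
element $a_n^{\,ke_i}$ is a return of $y_m$, and we take $c_n=ke_i$. This proves
the claim.

Let $\Pi$ be the finite set of primes that divide $\gcd(c_n,d_n)$ for infinitely
many $n$. By~\eqref{eq:star} they are persistent. If $s\ne0$, we adjoin a
persistent prime to $\Pi$, so that $\Pi\ne\varnothing$. For each $q\in\Pi$ fix a
power $Q$ as in the definition of persistence. Choose $N\ge1$ such that, for all
$n\ge N$, statement~\eqref{eq:cn} holds, each of these powers divides $d_n$, and
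all prime factors of $\gcd(c_n,d_n)$ lie in $\Pi$.

The dense subgroup $D$ is transitive on $V_N$, and $D[0^N]$ maps onto
$G_N/G_N'$. So some finitely generated subgroup $H\le D$ containing $y$ has both
of these properties. We show by induction on $n\ge N$ that $H$ is transitive on
$V_{n+1}$ and that $H[0^n]$ has rank two at every $q\in\Pi$. This is clear for
$n=N$. If it holds for $n$, then $H[0^{n+1}]$ has rank two at every $q\in\Pi$ by
Lemma~\ref{lem:transfer}. Hence the index of $\alpha(H[0^{n+1}])$ in $X_{n+1}$
has no prime factor in $\Pi$. By~\eqref{eq:cn} this index divides
$\gcd(c_{n+1},d_{n+1})$, so it is $1$, and $H$ is transitive on $V_{n+2}$.

Thus $H$ is spherically transitive. Moreover, $H[0^n]$ is not cyclic for
$n\ge N$. For $s\ne0$ this holds because $\Pi\ne\varnothing$. For $s=0$ it holds
because $H[0^n]$ maps onto $X_n\times\Z$, by transitivity and
Lemma~\ref{lem:transfer}(i). Now Lemma~\ref{lem:alternative} shows that $D=G$.
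\end{proof}

\subsection{Constructing maximal subgroups of infinite index}
Bondarenko's examples~\cite{Bon} have a dense subgroup that is locally finite.
Our dense subgroup comes instead from the topological full group~\cite{GPS} of a
spherically transitive element.

\begin{proposition}\label{prop:negative}
Suppose that $\gcd(s,d_n)=1$ for all large $n$, and that no prime is persistent.
Then $G$ has a proper dense subgroup.
\end{proposition}

\begin{proof}
Choose $N$ such that $d_n>2r$, $\gcd(s,d_n)=1$ and $R_n\le G$ for all $n\ge N$.
Put $g_N=a_N^{\,s}b_N$ and $g_{n+1}=g_n^{\,d_n}|_0$ for $n\ge N$. By induction
and~\eqref{eq:poly}, we have $\alpha(g_n)=s$ and $\beta(g_n)=1$. So each $g_n$
acts as a $d_n$-cycle on $X_n$ with return $g_{n+1}$, and $\langle g_n\rangle$
is spherically transitive on $T_n$.

Let $F_n$ be the subgroup of those $h\in G_n$ for which there is a layer of
$T_n$ such that, on each subtree rooted in that layer, $h$ agrees with some
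power of $g_n$. No non-trivial power of $g_n$ fixes the ray $000\cdots$, whereas
$b_n$ fixes this ray and has non-trivial sections all along it. Hence
$b_n\notin F_n$.

Let $m>n\ge N$. For $v$ in the layer $m-n$ of $T_n$, let $\tau_v\in G_m$ be the
section at $0^{m-n}$ of a power of $g_n$ that maps $0^{m-n}$ to $v$. Since $g_m$
is the return of $g_n$ at $0^{m-n}$, an element $h\in G_n$ lies in $F_n$ if
$\tau_v\,h|_v\,\tau_{v^h}^{-1}\in F_m$ for all such $v$. By
Proposition~\ref{prop:branch}(i) we have $R_{n,m}\le G_n'$, so within $G_n$ the
sections of $h$ can be altered independently by elements of $G_m'$. Therefore,
for $h\in G_n$,
\begin{equation}\label{eq:adjust}
\tau_v\,h|_v\,\tau_{v^h}^{-1}\in F_mG_m'\ \text{ for all }v
\quad\Longrightarrow\quad h\in R_{n,m}F_n .
\end{equation}

We claim that $F_nG_n'=G_n$ for all $n\ge N$. As $g_n\in F_n$, there is a
divisor $k_n$ of $d_n$ with
\[
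F_nG_n'=\{h\in G_n\mid\alpha(h)\equiv s\beta(h)\pmod{k_n}\}.
\]
Every $f\in\Z[t]/(t^{d_n}-1)$ equals $f_h$ for some $h\in\St_{G_n}(1)$. If
$(e(t)-s)f\equiv0\pmod{k_{n+1}}$, then by~\eqref{eq:poly} each $h|_x$ lies in
the normal subgroup $F_{n+1}G_{n+1}'$. By~\eqref{eq:adjust} we get
$h\in F_nG_n'$, that is, $k_n\mid sf(1)$. Since $s$ is coprime to $k_n$, we have
shown that
\begin{equation}\label{eq:kn}
(e(t)-s)f\equiv0\pmod{k_{n+1}}\quad\Longrightarrow\quad k_n\mid f(1).
\end{equation}
Taking $f=k_{n+1}$ gives $k_n\mid k_{n+1}$. Thus $k_n$ divides $d_m$ for all
$m\ge n$.

Suppose that a prime $q$ divides some $k_n$. By~\eqref{eq:persistent} there is a
largest power $Q$ of $q$ that divides almost all degrees. The $q$-parts of the
$k_n$ are non-decreasing and at most $Q$. So we can choose $n$ such that $k_n$
and $k_{n+1}$ have the same non-trivial $q$-part, and such that the $q$-part of
$d_n$ is exactly $Q$. As $q$ is not persistent, $e(t)-s$ lies in the ideal
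$(q,t^Q-1)$ of $\Z[t]$. Hence~\eqref{eq:kn} applies to
\[
f=\frac{k_{n+1}}q\big(1+t^Q+t^{2Q}+\cdots+t^{d_n-Q}\big),
\]
and shows that $k_n$ divides $(k_{n+1}/q)(d_n/Q)$. Comparing $q$-parts gives a
contradiction. So all $k_n$ equal $1$, as claimed.

By the claim and~\eqref{eq:adjust}, we have $G_N=R_{N,m}F_N$ for all $m>N$.
Therefore the subgroup
\[
D=\{h\in G\mid h|_v\in F_N\text{ for all }v\in V_N\}
\]
satisfies $R_mD=G$ for all $m>N$. It is dense by
Proposition~\ref{prop:branch}(ii), and it does not contain $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
One implication is Proposition~\ref{prop:positive}. Suppose that $s\ne0$ and
that no prime is persistent. By~\eqref{eq:star} there is $N\ge1$ such that
$\gcd(s,d_n)=1$ for all $n\ge N$, so $G\notin\MF$ by
Proposition~\ref{prop:negative}. Let $M$ be a maximal subgroup of infinite
index. As $M$ is dense, each finite subset of $M$ lies in a finitely generated
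subgroup $H\le M$ which is transitive on $V_N$ and satisfies $\beta(H)=\Z$. By
Lemma~\ref{lem:transfer}(i) and induction, $H$ is spherically transitive. By
Lemma~\ref{lem:alternative} it is virtually abelian.
\end{proof}

\subsection{Finitely generated subgroups}

\begin{lemma}\label{lem:identify}
Let $H$ be a finitely generated subgroup of a growing GGS-group whose degrees
are powers of $p$. For all vertices $v$ of large level, $H[v]$ is cyclic or
isomorphic to a spherically transitive growing GGS-group whose degrees are
powers of $p$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:structure} it is enough to consider
$H=\langle a^i,b^k\rangle\le G_n$ with $k\ne0$. By~\eqref{eq:standard}, the
projections at vertices outside the orbits of the $0^j$ are cyclic, and
$H[0^j]=\langle a^{i_j},b^k\rangle$, where $i_0=i$ and
\[
i_{j+1}=\gcd\{ke_x\mid x\in i_jX_{n+j}\}.
\]
If some $i_j$ is zero, then all deep projections are cyclic. Otherwise let $Q_j$
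be the $p$-part of $i_j$. The $Q_j$ are bounded, so $Q_j\mid d_{n+j}$ for large
$j$, and then $Q_{j+1}$ is the $p$-part of the greatest common divisor of the
numbers $ke_x$ with $1\le x\le r$ and $Q_j\mid x$. This is a fixed
non-decreasing function of $Q_j$. Hence the sequence $(Q_j)$ is eventually
monotone, and so eventually equal to a constant $Q$.

For large $j$ we thus have $H[0^j]=\langle a^Q,b^k\rangle$. This group preserves
the subtree formed by the words all of whose letters are multiples of $Q$. It
acts there as the growing GGS-group with degrees $d_m/Q$, for $m\ge n+j$, and
with defining vector $(ke_{xQ}/Q)_{1\le x\le r/Q}$. By the choice of $Q$ this
vector is integral and non-zero modulo $p$, so the action is spherically
transitive.

It remains to show that the action is faithful. An element $g$ of its kernel is
a product of factors $(b^{\pm k})^{a^x}$ with $Q\mid x$. We use induction on the
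number of factors, for all large $j$ at once. If all factors have the same $x$,
then $g=1$ by Lemma~\ref{lem:basic}(i), applied to the subtree. Otherwise the
sections $g|_x$ with $Q\mid x$ lie in the corresponding kernel for $j+1$ and
have fewer factors, so they are trivial. The remaining sections on the first
layer are powers of $a$. Hence $f_g=0$, and by~\eqref{eq:poly} these sections
are trivial too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a spherically transitive growing GGS-group whose degrees are powers of $p$,
the prime $p$ is persistent by~\eqref{eq:persistent}, and so~\eqref{eq:star}
holds. Such a group is branch by Proposition~\ref{prop:branch}, and has no
proper dense subgroup by Proposition~\ref{prop:positive}.

Now let $G$ be as in the theorem, let $H\le G$ be finitely generated, and let
$D$ be dense in $H$. Choose $n$ such that Lemma~\ref{lem:identify} applies to
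all $v\in V_n$. Since $D[v]$ is dense in $H[v]$, the previous paragraph gives
$D[v]=H[v]$ for all $v\in V_n$. By Lemma~\ref{lem:glue} we obtain $D=H$. Thus
$H\in\MF$. Finally, a finitely generated group has only countably many subgroups
of finite index.
\end{proof}

\subsection{The maximal subgroups of finite index}
Let $G$ be as in Theorem~\ref{thm:list}. Note that $r<d_m/p$ for all $m\ge1$.

\begin{lemma}\label{lem:separate}
Let $v,w\in V_n$ be distinct, and suppose that $n\ge2$ or that $\mathbf e$ is
aperiodic. Then some $g\in G$ fixes $v$ and $w$ and satisfies $\alpha(g|_v)=0$
and $\alpha(g|_w)=1$.
\end{lemma}

\begin{proof}
Write $v=uxv'$ and $w=uyw'$, where $u\in V_m$ and $x\ne y$ lie in $X_m$, and put
$j=y-x$. As $G[u]=G_m$, we may work in $G_m$. The sections at $x$ and $y$ map
$\St_{G_m}(1)$ onto a subdirect product $L\le G_{m+1}\times G_{m+1}$, which is
generated by the pairs $(b|_z,b|_{z+j})$ for $z\in X_m$.

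\underline{Case 1:} The words $v'$ and $w'$ are empty. It suffices to show that
the pairs $(e_z,e_{z+j})$ generate $X_{m+1}^2$. If they do not, then modulo $p$
they lie on a line. Since $\mathbf e\not\equiv0\pmod p$, there is then
$c\in\F_p$ with $e_{z+j}\equiv ce_z$ for all $z$. It follows that $c^{d_m}=1$,
so $c=1$. Thus the function $z\mapsto e_z\bmod p$ on $X_m$ has period $j$, and
hence also period $d_m/p$. For $m\ge1$ this is impossible because $r<d_m/p$. For
$m=0$ we have $n=1$, and it contradicts aperiodicity.

\underline{Case 2:} The words $v'$ and $w'$ are non-empty. We claim that
$L\ge G_{m+1}'\times G_{m+1}'$. Choose $i$ with $p\nmid e_i$. The claim is
symmetric in $x$ and $y$, and $j\ne-j$ because $p$ is odd, so in proving it we
may assume that $i\ne-j$. Then $L$ contains $(b,a^{e_j})$ and
$(a^{e_i},a^{e_{i+j}})$, and hence their commutator $([b,a^{e_i}],1)$. So $L$
contains $G_{m+1}'\times1$, and by Goursat's lemma also $1\times G_{m+1}'$. This
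proves the claim. The lemma follows, since $G_{m+1}'[w']=G_n$ by
Proposition~\ref{prop:branch}(i).
\end{proof}

Fix a prime $q\ne p$, and let $\F_q[V_n]$ be the permutation module. The group
$P_n=G/\St_G(n)$ is a finite $p$-group, so this module is semisimple. Sending
$vx$ to $t^x$ in the summand indexed by $v$, we identify $\F_q[V_{n+1}]$ with
$\bigoplus_{v\in V_n}\F_q[t]/(t^{d_n}-1)$. An element $g\in G$ maps the summand
at $v$ to the summand at $v^g$ and multiplies by $t^{\alpha(g|_v)}$. Hence
\begin{equation}\label{eq:decomp}
\F_q[V_{n+1}]\cong\bigoplus_\phi W(n,\phi),\qquad
W(n,\phi)=\bigoplus_{v\in V_n}\F_q[t]/(\phi),
\end{equation}
where $\phi$ runs through the monic irreducible factors of $t^{d_n}-1$. Here
$W(n,t-1)=\F_q[V_n]$.

\begin{lemma}\label{lem:irreducible}
Suppose that $n\ne1$ or that $\mathbf e$ is aperiodic, and let $\phi\ne t-1$.
Then $W(n,\phi)$ is irreducible and has multiplicity one in $\F_q[V_{n+1}]$.
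\end{lemma}

\begin{proof}
Let $\eta\colon W(n,\chi)\to W(n,\phi)$ be a $G$-homomorphism, where
$W(n,\chi)$ is any of the modules in~\eqref{eq:decomp}. For distinct
$v,w\in V_n$, the element $g$ of Lemma~\ref{lem:separate} acts trivially on the
summand of $W(n,\chi)$ at $v$. It acts without non-zero fixed points on the
summand of $W(n,\phi)$ at $w$. Hence $\eta$ maps the summand at $v$ into the
summand at $v$. Since $G[v]=G_n$, this restriction is $\F_q[t]$-linear. It is
therefore zero if $\chi\ne\phi$, and zero or bijective if $\chi=\phi$. By
transitivity, the same holds for $\eta$ itself. The result follows by
semisimplicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $M$ be a maximal subgroup of $G$, with core $C$. By Theorem~\ref{thm:main}
the primitive group $G/C$ is finite, and by Proposition~\ref{prop:branch} we
have $R_n\le C$ for some $n$. The maps $g\mapsto(\alpha(g|_v),\beta(g|_v))$
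embed $A=\St_G(n)/R_n$ in $(X_n\times\Z)^{V_n}$. So the image of $\St_G(n)$ in
$G/C$ is an abelian normal subgroup of $p$-power index. By primitivity it is
trivial, or else an elementary abelian $q$-group acting regularly, for some
prime $q$. If it is trivial or if $q=p$, then $G/C$ is a $p$-group and $M$ is
normal of index $p$. There are $p+1$ such subgroups, by
Lemma~\ref{lem:basic}(iii). Otherwise $M$ has index a power of $q\ne p$.

For $q\ne p$, consider the homomorphism
\[
\theta_n\colon G\to\F_q[V_n]\rtimes P_n,\qquad
g\mapsto\Big(\sum_{v\in V_n}\beta(g|_v)\,v,\ g\St_G(n)\Big).
\]
By~\eqref{eq:power} and conjugation, $A$ has $p$-power index in
$(X_n\times\Z)^{V_n}$. So $\theta_n$ is surjective and induces an isomorphism
$A/qA\cong\F_q[V_n]$. Consequently, every maximal subgroup of $q$-power index
contains $\ker\theta_n$ for some $n$. By Sylow's theorem it is conjugate to
\[
M_U=\theta_n^{-1}(U\rtimes P_n)
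\]
for a maximal submodule $U$ of $\F_q[V_n]$. Conversely, each $M_U$ is maximal,
of index $|\F_q[V_n]:U|$. For a fixed $n$, distinct submodules $U$ give
non-conjugate subgroups. By~\eqref{eq:poly}, the subgroup $M_U$ is unchanged if
$U$ is replaced by its preimage under the map $\F_q[V_{n+1}]\to\F_q[V_n]$ given
by $vx\mapsto v$.

Taking annihilators identifies the maximal submodules of $\F_q[V_n]$ with the
irreducible submodules of the module of functions $V_n\to\F_q$, compatibly with
this change of level. This gives the bijection in (i). The subgroup $M_U$ is
normal exactly when $G$ acts trivially on $\F_q[V_n]/U$, and by transitivity
this happens only for the submodule of constant functions. There are infinitely
many classes, because Lemma~\ref{lem:irreducible} provides irreducible modules
of unbounded dimension.

If $\mathbf e$ is aperiodic, then \eqref{eq:decomp} and
Lemma~\ref{lem:irreducible} show by induction that $\F_q[V_m]$ is
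multiplicity-free. Its irreducible summands are the trivial module and the
$W(n,\phi)$ with $n<m$ and $\phi\ne t-1$. So its maximal submodules are the
kernels of the projections onto these summands, which proves (ii). The class
belonging to $(n,\phi)$ is represented by
\begin{equation}\label{eq:explicit}
\big\{g\in G\ \big|\ f_{g|_v}=0\text{ in }\F_q[t]/(\phi)\text{ for all }
v\in V_n\big\},
\end{equation}
and the normal maximal subgroup of $q$-power index is $\beta^{-1}(q\Z)$.
\end{proof}

\end{document}
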